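\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\Ult}{\operatorname{Ult}}

\title[The Bardyla--Zlato\v{s} theorems on Schur ultrafilters]{A short proof of the Bardyla--Zlato\v{s} theorems on Schur ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of two theorems of Bardyla and Zlato\v{s}: the description of the Bohr compactification of an arbitrary topological group by means of Schur ultrafilters, and the characterization of topological groups among chart groups by the convergence of Schur ultrafilters. The known proof rests on the joint continuity theorem of Ellis. We avoid that theorem by writing down one Schur ultrafilter, which shows directly that multiplication has a closed graph.
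\end{abstract}
\maketitle

\section{Introduction}

Schur ultrafilters go back to Protasov~\cite{P}, who proved that $uu^{-1}$ is Schur for every ultrafilter $u$ on a group. Their combinatorics has recently been studied by Bardyla~\cite{B}. The present paper concerns their two applications in Topological Algebra.

The first application is to Bohr compactifications. Zlato\v{s}~\cite{Z} showed that identifying all Schur ultrafilters on a discrete group $G$ with the unit turns $\beta G$ into a compact topological group, and that for commutative $G$ this quotient is the Bohr compactification. Bardyla and Zlato\v{s}~\cite{BZ} extended the description to all topological groups. The second application is to automatic continuity in chart groups, a subject going back to Namioka~\cite{N}; see also Reznichenko~\cite{R}. It was shown in~\cite{BZ} that the topological groups among chart groups are exactly those on which all Schur ultrafilters converge to the unit.

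The only proof of these results known to us is that of~\cite{Z,BZ}. One shows that the quotient is a right topological group, uses Protasov's lemma to make inversion continuous, and deduces that left shifts are continuous. The essential step, from separate to joint continuity, is then delegated to the theorem of Ellis~\cite{E} that locally compact semitopological groups are topological. The result on chart groups is derived afterwards from the one on Bohr compactifications.

We prove joint continuity directly, without passing through separate continuity. An ultrafilter on $G\times G$ has three images $p,q,r\in\beta G$ under the maps sending $(a,b)$ to $a$, $b$ and $ab$. Multiplication in the quotient is continuous once we know that $r$ is always identified with $pq$. This follows from one observation, an ultrafilter counterpart of the identity $b(ab)^{-1}a=1$:
$$\text{if } ere=e, \text{ then } qep \text{ is a Schur ultrafilter.}$$
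Both theorems are quick consequences. Besides the definition and basic properties of $\beta G$ and elementary facts on compact spaces, we need only the existence of idempotents, whose short proof is included. The routine parts of the argument (Lemma~\ref{easy} and the verification of the universal property) are essentially those of~\cite{BZ}.

The plan of the paper is the following. Section~\ref{sec1} fixes the notation and states the two theorems. The observation above is proved in Section~\ref{sec2}. It is applied to Bohr compactifications in Section~\ref{sec3} and to chart groups in Section~\ref{sec4}.

\section{Preliminaries and the main results}\label{sec1}

Every space considered below is Hausdorff. A semigroup $S$ with a topology is {\em right topological} if all the maps $x\mapsto xs$ are continuous. We write $\Lambda(S)$ for the set of those $s\in S$ for which $x\mapsto sx$ is continuous. A {\em chart group} is a compact right topological group $G$ in which $\Lambda(G)$ is dense. A congruence on $S$ is {\em closed} if it is closed in $S\times S$. Quotients carry the quotient topology.

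We regard the Stone-\v{C}ech compactification $\beta X$ of a discrete space $X$ as the space of ultrafilters on $X$. For $u\in\beta X$, the expression $\forall^u x\;P(x)$ abbreviates $\{x\in X:P(x)\}\in u$. Since $u$ is a filter, this quantifier commutes with finite conjunctions, implies existence, and may be dropped if its variable does not occur. A map $\pi:X\to Y$ of discrete spaces induces a continuous map $\beta X\to\beta Y$. It sends $u$ to its {\em image} $v$, defined by
$$\forall^{v}y\;P(y)\iff\forall^u x\;P(\pi(x)).$$

If $G$ is a discrete group, then $\beta G$ is a compact right topological semigroup with unit $1_G$, and $G\subseteq\Lambda(\beta G)$; see~\cite[Chapter 4]{HS}. Its products are given by
\begin{equation}\label{prod}
A\in u_1\cdots u_n\iff \forall^{u_1}x_1\ \cdots\ \forall^{u_n}x_n\quad x_1\cdots x_n\in A.
\end{equation}
We use three standard facts.
\begin{enumerate}[\rm (A)]
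\item A map $f$ from a discrete group $G$ to a compact space $C$ has a unique continuous extension $\bar f:\beta G\to C$, and $\bar f(u)$ is the limit of $f$ along $u$. If $C$ is a right topological semigroup and $f$ is a homomorphism with values in $\Lambda(C)$, then $\bar f$ is a homomorphism. (The equality $\bar f(uv)=\bar f(u)\bar f(v)$ extends from $G$ to $\beta G$ by continuity, first in $v$ and then in $u$.)
\item The quotient of a compact Hausdorff space by a closed equivalence relation is Hausdorff~\cite[Chapter I, \S10.4]{Bou}.
\item A map into a compact space is continuous if its graph is closed.
\end{enumerate}

We also need the classical idempotent lemma~\cite[Theorem 2.5]{HS}, which we recall with its usual proof.

\begin{lemma}[Ellis, Numakura]\label{idem}
Every nonempty compact right topological semigroup has an idempotent.
\end{lemma}

\begin{proof}
By Zorn's lemma, there is a minimal nonempty closed subsemigroup $M$. Let $i\in M$. The closed subsemigroup $Mi$ equals $M$. Hence the closed subsemigroup $\{x\in M:xi=i\}$ is nonempty, so it also equals $M$. Thus $ii=i$.
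\end{proof}

\begin{definition}
An ultrafilter on a group $G$ is {\em Schur} if each of its members contains a triple of the form $x,y,xy$. We write $\Sch(G)$ for the set of such ultrafilters.
\end{definition}

\begin{definition}
Let $G$ be a topological group, $G_d$ its underlying discrete group, and $\Ult(G)$ the set of ultrafilters that converge to $1_G$ in $G$. We denote by $\Psi$ the smallest closed congruence on $\beta G_d$ that identifies every member of $\Sch(G)\cup\Ult(G)$ with $1_G$. The restriction to $G$ of the quotient map $\beta G_d\to\beta G_d/\Psi$ is denoted by $\mathfrak h_\Psi$.
\end{definition}

A compact topological group $K$, together with a continuous homomorphism $b:G\to K$ with dense image, is the {\em Bohr compactification} of $G$ if every continuous homomorphism from $G$ to a compact topological group has the form $g\circ b$ for a continuous homomorphism $g$ on $K$. We shall prove the following two results, which are Theorems 2.6 and 2.10 of~\cite{BZ}.

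\begin{theorem}[Bardyla, Zlato\v{s}]\label{bohr}
Every topological group $G$ has $(\beta G_d/\Psi,\mathfrak h_\Psi)$ as its Bohr compactification.
\end{theorem}

\begin{theorem}[Bardyla, Zlato\v{s}]\label{chart}
Let $G$ be a chart group. Then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $G$ is a topological group;
\item all Schur ultrafilters on $G$ converge to $1_G$;
\item for some dense subgroup $H$ of $G$ contained in $\Lambda(G)$, all Schur ultrafilters on $H$ converge to $1_G$.
\end{enumerate}
\end{theorem}

\section{Schur ultrafilters}\label{sec2}

Throughout this section $G$ is a discrete group. For $w\in\beta(G\times G)$, let $p_w,q_w,r_w\in\beta G$ be the images of $w$ under the maps sending $(a,b)$ to $a$, $b$ and $ab$, respectively. The next lemma is the heart of the paper.

\begin{lemma}\label{key}
If $w\in\beta(G\times G)$ and $e\in\beta G$ satisfy $er_we=e$, then the ultrafilter $q_wep_w$ is Schur.
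\end{lemma}

\begin{proof}
We omit the subscript $w$. Fix $A\in qep$, and place the prefix
$$\forall^q x\ \ \forall^e y\ \ \forall^w(a,b)\ \ \forall^e z\ \ \forall^p t$$
in front of each of the three formulas
$$xya\in A,\qquad bzt\in A,\qquad xy(ab)zt\in A.$$
By~\eqref{prod}, the first two of the resulting statements say that $A\in qep$, and the third says that $A\in q(ere)p=qep$. So all three are true, and hence some $x,y,a,b,z,t\in G$ satisfy the three formulas at once. Then $A$ contains $xya$, $bzt$ and their product.
\end{proof}

Taking for $w$ the principal ultrafilter at $(1_G,1_G)$, we recover the familiar fact that every idempotent of $\beta G$ is Schur. If $w$ is concentrated on the pairs $(a,a^{-1})$, then the lemma says that $p^{-1}ep$ is Schur for every idempotent $e$, where $p^{-1}=\{A^{-1}:A\in p\}$. This case is known: see~\cite[Lemma 5.2]{P} for $e=1_G$ and~\cite[Proposition 3.5]{BZ} for arbitrary $e$. The new point is that $r_w$ may be arbitrary. Finding configurations by iterating ultrafilters and absorbing factors into an idempotent is a standard technique; compare Di Nasso~\cite{DN}.

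The following lemma gives the easy half of both theorems (cf.~\cite[Proposition 3.17]{BZ}).

\begin{lemma}\label{easy}
If $f$ is a homomorphism from $G$ to a compact topological group $C$, then $\bar f(u)=1_C$ for all $u\in\Sch(G)$.
\end{lemma}

\begin{proof}
Suppose that $x=\bar f(u)\neq 1_C$. Then $xx\neq x$, so $x$ has a neighborhood $W$ with $WW\cap W=\emptyset$. The set $f^{-1}(W)$ belongs to $u$ and contains no triple $a,b,ab$, a contradiction.
\end{proof}

\section{Bohr compactification of topological groups}\label{sec3}

When $K$ is a group, the next statement is part of~\cite[Proposition 4.6]{BZ}, where it is deduced from Theorem~\ref{bohr}. Here it comes first. No continuity of the operation of $K$ is assumed.

\begin{proposition}\label{main}
Let $G$ be a discrete group, $K$ a semigroup with a Hausdorff topology, and $\phi:\beta G\to K$ a continuous surjective homomorphism such that $\phi(u)=\phi(1_G)$ for all $u\in\Sch(G)$. Then $K$ is a compact topological group.
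\end{proposition}

\begin{proof}
Clearly, $K$ is compact and has the unit $1=\phi(1_G)$. Let $r\in\beta G$. As in~\cite{Z}, we use Lemma~\ref{idem} to find an idempotent $sr$ in the compact subsemigroup $(\beta G)r$. Put $e=srs$. Then $er=sr$ is idempotent, hence Schur, and so
\begin{equation}\label{inv}
ere=e\qquad\text{and}\qquad\phi(e)\phi(r)=1.
\end{equation}
Thus every element of $K$ has a left inverse, and $K$ is a group.

Now let $w\in\beta(G\times G)$, and choose $e$ satisfying~\eqref{inv} for $r=r_w$. By Lemma~\ref{key},
$$1=\phi(q_wep_w)=\phi(q_w)\phi(r_w)^{-1}\phi(p_w),\qquad\text{that is,}\qquad \phi(r_w)=\phi(p_w)\phi(q_w).$$
Every pair $(p,q)\in\beta G\times\beta G$ has the form $(p_w,q_w)$: take any $w$ containing the sets $A\times B$ with $A\in p$ and $B\in q$. Therefore the graph of the multiplication of $K$ is
$$\{(\phi(p_w),\phi(q_w),\phi(r_w)):w\in\beta(G\times G)\}.$$
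This set is a continuous image of a compact space, so it is closed, and multiplication is continuous by (C). Consequently, the graph $\{(x,y):xy=1\}$ of inversion is closed, and inversion is continuous as well.
\end{proof}

We can now identify the Bohr compactification of a topological group $G$.

\begin{proof}[{\bf Proof of Theorem~\ref{bohr}}]
Let $K=\beta G_d/\Psi$ and let $h:\beta G_d\to K$ be the quotient map. By (B) and Proposition~\ref{main}, $K$ is a compact topological group. The homomorphism $\mathfrak h_\Psi$ has dense image, and $h$ is its continuous extension to $\beta G_d$.

A homomorphism $f$ from $G$ to a compact topological group $C$ is continuous if and only if it is continuous at $1_G$. By (A), this means that $\bar f(u)=1_C$ for all $u\in\Ult(G)$. In particular, $\mathfrak h_\Psi$ is continuous.

If $f:G\to C$ is any continuous homomorphism as above, then the homomorphism $\bar f$ sends $\Ult(G)$ to $1_C$, and by Lemma~\ref{easy} it does the same with $\Sch(G)$. So the closed congruence $\{(u,v):\bar f(u)=\bar f(v)\}$ contains $\Psi$. Hence $\bar f=g\circ h$ for a homomorphism $g:K\to C$, which is continuous because $h$ is a quotient map. Restricting to $G$, we get $f=g\circ\mathfrak h_\Psi$.
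\end{proof}

\section{Chart groups}\label{sec4}

The characterization of topological groups among chart groups follows from the same proposition, independently of Theorem~\ref{bohr}.

\begin{proof}[{\bf Proof of Theorem~\ref{chart}}]
(i) $\Rightarrow$ (ii). Apply Lemma~\ref{easy} to the identity map $G_d\to G$.

(ii) $\Rightarrow$ (iii). The dense set $H=\Lambda(G)$ is a subgroup, since compositions and inverses of continuous bijections of a compact Hausdorff space are continuous. A Schur ultrafilter on $H$ generates a Schur ultrafilter on $G$, and so it converges to $1_G$.

(iii) $\Rightarrow$ (i). By (A), the inclusion of $H$ in $G$ extends to a continuous homomorphism $\phi:\beta H_d\to G$, which sends each ultrafilter to its limit. The image of $\phi$ is compact and dense, so $\phi$ is surjective. By (iii), $\phi$ sends $\Sch(H)$ to $1_G$, and Proposition~\ref{main} applies.
\end{proof}

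\begin{thebibliography}{99}

\bibitem{B} S.~Bardyla, {\em Combinatorics of Schur ultrafilters}, preprint (2026), arXiv:2605.17411.

\bibitem{BZ} S.~Bardyla, P.~Zlato\v{s}, {\em Schur ultrafilters and Bohr compactifications of topological groups}, arXiv:2409.07280.

\bibitem{Bou} N.~Bourbaki, {\em General Topology, Chapters 1--4}, Springer, Berlin, 1989.

\bibitem{DN} M.~Di Nasso, {\em Iterated hyper-extensions and an idempotent ultrafilter proof of Rado's theorem}, Proc. Amer. Math. Soc. {\bf 143} (2015), 1749--1761.

\bibitem{E} R.~Ellis, {\em Locally compact transformation groups}, Duke Math. J. {\bf 24} (1957), 119--125.

\bibitem{HS} N.~Hindman, D.~Strauss, {\em Algebra in the Stone-\v{C}ech Compactification}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{N} I.~Namioka, {\em Right topological groups, distal flows, and a fixed-point theorem}, Math. Systems Theory {\bf 6} (1972), 193--209.

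\bibitem{P} I.~V.~Protasov, {\em Ultrafilters and topologies on groups}, Sibirsk. Mat. Zh. {\bf 34} (1993), no.~5, 163--180.

\bibitem{R} E.~Reznichenko, {\em Metrizability of CHART groups}, arXiv:2210.01631.

\bibitem{Z} P.~Zlato\v{s}, {\em The Bohr compactification of an abelian group as a quotient of its Stone-\v{C}ech compactification}, Semigroup Forum {\bf 101} (2020), 497--506.

\end{thebibliography}

\end{document}
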